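# The sharp boundary Schwarz inequality for minimal disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Osserman's inequality $|f'(1)|\ge 2/(1+|f'(0)|)$ holds for every conformal minimal disk through the centre of the unit ball of $\mathbb R^n$. The best previous lower bound in this class was $1$. We prove a stronger, direction-sensitive inequality with arbitrary base point and find all its extremals. We also obtain sharp refinements of every order.

## 1. Known and new results

For a map $F$ from the unit disk $\mathbb D$ into a unit ball, put
$$\beta=\liminf_{z\to1}\frac{1-|F(z)|}{1-|z|}.$$
If $|F(1)|=1$ and the radial derivative at $1$ exists, its length is at least $\beta$. Other boundary points are reduced to $1$ by a rotation.

### Previous results

**Holomorphic self-maps of $\mathbb D$.** Osserman [O] proved $\beta\ge 2/(1+|f'(0)|)$ when $f(0)=0$. He was anticipated by Unkelbach [U] and Herzig [H]. Normalize $f(1)=1$ and put
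$$\gamma=\frac{f'(0)}{1-|f(0)|^2}\,\frac{1-\overline{f(0)}}{1-f(0)}.$$
For $\gamma\neq1$,
$$\beta\ \ge\ \frac{|1-f(0)|^2}{1-|f(0)|^2}\,\frac{2(1-\operatorname{Re}\gamma)}{1-|\gamma|^2}\ \ge\ \frac{|1-f(0)|^2}{1-|f(0)|^2}\,\frac2{1+\operatorname{Re}\gamma}.\tag{1}$$
For the first bound see [U, M]. The second is due to Frolova, Levenshtein, Shoikhet and Vasil'ev [FLSV]; see also [RW]. Higher-order and multipoint refinements appear in [O, D, A]. The first bound in (1) is optimal for given $f(0)$ and $f'(0)$, so progress with these data must come from weakening the hypotheses.

**Holomorphic disks in complex balls.** Kalaj [K] proved
$$|F'(1)|\ge \frac{2(1-|F(0)|)^2}{1-|F(0)|^2+|F'(0)|}.\tag{2}$$
Chen, Hamada, Kundathil and Vijayakumar [CHKV] gave a version in terms of the scalar component $\langle F,F(1)\rangle$. For $F(0)=0$ and $|F'(0)|<1$ they obtained
$$|F'(1)|\ge\frac2{1+|\langle F'(0),F(1)\rangle|},\qquad |F'(1)|\ge1+\frac{2(1-|F'(0)|)^2}{1-|F'(0)|^2+|F''(0)|/2}.\tag{3}$$

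**Minimal disks.** The best bound I know of is due to Kalaj [K] and rests on the Schwarz–Pick lemma of Forstnerič and Kalaj [FK]:
$$\|dF(1)\|\ge\frac{1-|F(0)|}{1+|F(0)|}.\tag{4}$$

### Setting

Write $v\cdot w=\sum v_jw_j$ for $v,w\in\mathbb C^n$, and $|v|$ for the Hermitian norm. Call $v$ *null* if $v\cdot v=0$.

A *minimal disk* is a harmonic map $F:\mathbb D\to\mathbb B^n\subset\mathbb R^n$, $n\ge2$, with $|F_x|=|F_y|$ and $F_x\cdot F_y=0$. Branch points are allowed. Holomorphic disks in complex Euclidean balls are special cases. We write
$$F=p+\operatorname{Re}G,\qquad G=\sum_{j\ge1}G_jz^j,\qquad \delta=1-|p|^2,\qquad\lambda=|F_x(0)|=\|dF(0)\|.$$
Then $G'=F_x-iF_y$ is null, and $G\in H^2$ because $F$ is bounded.

In Theorems A–C, $F$ is a minimal disk with $\beta<\infty$. By Lemma 1 it has a radial limit $b$ at $1$, with $|b|=1$.

The extremals will be the maps
$$F=o+\rho\,(\nu\operatorname{Re}f+\nu'\operatorname{Im}f),\qquad f=\frac{B+q}{1+qB}.\tag{5}$$
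Here $\nu,\nu'$ are orthonormal, $o\perp\nu,\nu'$, $\rho=\sqrt{1-|o|^2}>0$, $-1<q<1$, and $B$ is a Blaschke product.

### New results

**Theorem A.** *Put $m=\dfrac{\delta}{1-p\cdot b}\,b-p$ and $\sigma=\dfrac{m\cdot F_x(0)}\delta$. Then $-1<\sigma\le1$ and*
$$\beta\ \ge\ \frac{(1-p\cdot b)^2}{\delta}\,\frac2{1+\sigma}\ \ge\ \frac{2(1-p\cdot b)^2}{\delta+\min(\lambda,\delta)}.\tag{6}$$
*In particular, if $F(0)=0$, then*
$$\boxed{\ \beta\ \ge\ \frac2{1+b\cdot F_x(0)}\ \ge\ \frac2{1+\|dF(0)\|}.\ }$$
*The first inequality in (6) is an equality exactly for the maps (5) with $B(z)=z(z+\sigma)/(1+\sigma z)$. For $n\ge3$, equality occurs for every prescribed $p$, $b$ and $\sigma\in(-1,1]$.*

Theorem A contains Osserman's theorem, (2), (4), and the first bound in (3).

The next theorem extends (1). Let $k$ be the holomorphic function with $\operatorname{Re}k=1-b\cdot F$ and radial limit $0$ at $1$; it exists by Lemma 1. Put
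$$\gamma=\Big(\frac b{k(0)}-\frac p\delta\Big)\cdot G'(0).$$
For a holomorphic self-map with $f(1)=1$, we have $k=1-f$, and $\gamma$ is the number in (1).

**Theorem B.** *We have $|\gamma|\le1$, $\gamma\ne-1$, and*
$$\beta\ge\frac{|k(0)|^2}\delta\,\frac2{1+\operatorname{Re}\gamma}.\tag{7}$$
*If $\gamma\ne1$ and $|\operatorname{Im}\gamma|\le1-\operatorname{Re}\gamma$, then $|\gamma|<1$ and*
$$\beta\ge\frac{|k(0)|^2}\delta\,\frac{2(1-\operatorname{Re}\gamma)}{1-|\gamma|^2}.\tag{8}$$
*The condition on $\operatorname{Im}\gamma$ is unnecessary when $(1-|F|^2)/|k|^2$ is harmonic, as it is in the scalar case.*

For higher orders, define
$$M=\delta-p\cdot G-\tfrac14G\cdot G,\qquad H_0=\frac1M\Big(M-\delta,\ \sqrt{\delta/2}\;G\Big).$$
Section 7 shows that $H_0$ maps $\mathbb D$ into the unit ball of $\mathbb C^{n+1}$. Clearly $H_0(0)=0$.

Apply Schur's algorithm to $H_0$. Put $a_j=|H_{j-1}'(0)|\le1$, and stop if $a_j=1$. Otherwise put $H_j=\varphi_j(H_{j-1}/z)$, where $\varphi_j$ is a ball automorphism sending $H_{j-1}'(0)$ to $0$. The number $a_j$ depends only on the $j$-jet of $F$ at $0$.

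**Theorem C.** *We have*
$$\beta\ge\frac{(1-p\cdot b)^2}\delta\Big(1+\sum_{j\ge1}\ \prod_{i=1}^j\frac{1-a_i}{1+a_i}\Big).\tag{9}$$
*For any prescribed $a_1,\dots,a_N\in[0,1)$, the bound truncated at $j=N$ is attained.*

If $p=0$, then $H_0=(0,G/\sqrt2)+O(z^4)$, so $a_1=\lambda$. If also $\lambda<1$, then $a_2\le\mu/(1-\lambda^2)$, where $\mu=|G_2|/\sqrt2$. Hence
$$\beta\ge1+\frac{2(1-\lambda)^2}{1-\lambda^2+\mu}.$$
For holomorphic $F$ we have $\mu=|F''(0)|/2$, so this extends the second bound in (3).

Theorem A also gives a Burns–Krantz theorem [BK] for minimal disks, using one coordinate along one radius.

**Corollary D.** *If $F$ is a minimal disk, $|b|=1$, and $b\cdot F(x)=x+o((1-x)^3)$ as $x\to1^-$, then $F(x+iy)=xb+yb'$ for a unit vector $b'\perp b$.*

The holomorphic proofs do not transfer directly. Möbius maps of $\mathbb B^n$ do not preserve minimality. Moreover, $b\cdot G$ can be unbounded, as on the universal cover of the neck of a catenoid.

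Conformality at the origin alone, which suffices in [FK], is not enough here. The harmonic self-map $(1-\varepsilon)\frac4\pi\operatorname{Re}\arctan z^2+\varepsilon z$ of $\mathbb D$ is conformal at $0$ with $\lambda=\varepsilon$, but $\beta\to4/\pi<2$ as $\varepsilon\to0$.

## 2. Boundary behaviour

Integrals over the unit circle $\mathbb T$ are normalized means, and $F^*$ denotes the boundary function. The following is the standard Poisson-integral argument for the Julia–Carathéodory theorem.

**Lemma 1.** *If $\beta<\infty$, then $\beta>0$ and $F(x)\to b$ as $x\to1^-$, with $|b|=1$. There is a holomorphic $k$ with $\operatorname{Re}k=1-b\cdot F$ and $k(x)/(1-x)\to\beta$. Also $(1-|F(x)|)/(1-x)\to\beta$.*

*Proof.* The Poisson formula gives
$$\frac{1-|F(z)|^2}{1-|z|^2}=\int_{\mathbb T}\frac{1-|F^*|^2+|F^*-F(z)|^2}{|\zeta-z|^2}.$$
Choose $z_j\to1$ realizing $\beta$, with $F(z_j)\to b$. Then $|b|=1$. Put $\psi=1-b\cdot F^*\ge0$. Fatou's lemma gives $I:=2\int_{\mathbb T}\psi/|\zeta-1|^2\le\beta$, and $I>0$ since $\int_{\mathbb T}\psi=1-b\cdot p>0$. Define
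$$k(z)=\int_{\mathbb T}\Big(\frac{\zeta+z}{\zeta-z}-\frac{\zeta+1}{\zeta-1}\Big)\psi=(1-z)\int_{\mathbb T}\frac{-2\zeta\,\psi}{(\zeta-z)(\zeta-1)}.$$
Then $\operatorname{Re}k=1-b\cdot F$. Since $|\zeta-1|\le2|\zeta-x|$ for $0\le x<1$, dominated convergence gives $k(x)/(1-x)\to I$. Thus $F(x)\to b$. Finally, $1-|F|\le\operatorname{Re}k$ and the definition of $\beta$ give both $I=\beta$ and the last assertion. ∎

## 3. A coefficient inequality for null curves

Comparing coefficients in $G'\cdot G'=0$ gives
$$G_1\cdot G_1=G_1\cdot G_2=0,\qquad 2G_2\cdot G_2+3G_1\cdot G_3=0.\tag{10}$$
In particular, $G\cdot G=O(z^4)$.

Let $P=1+P_1z+P_2z^2$ be arbitrary. Write
$$P=1-z^2+\alpha(s_1z+s_2z^2),\qquad\alpha\ge0,\quad|s_1|^2+|s_2|^2=1,$$
with $s_1,s_2$ real if $P$ is real. Put $\chi=PG=\sum_{j\ge1}\chi_jz^j$ and
$$U=\bar s_1\chi_1+\bar s_2\chi_2,\qquad R=s_2\chi_1-s_1\chi_2,\qquad S=\sum_{j\ge3}|\chi_j|^2.$$
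Note that $|U|^2+|R|^2=|\chi_1|^2+|\chi_2|^2$.

**Lemma 2.** *We have $|U\cdot U|\le|R|^2+S$. If equality holds, then $U$ is null and $G=U\,z(s_1+s_2z)/P$.*

*Proof.* By (10), $\chi_1\cdot\chi_1=\chi_1\cdot\chi_2=0$. Hence
$$U\cdot U=\bar s_2^{\,2}\,\chi_2\cdot\chi_2,\qquad R\cdot R=s_1^2\,\chi_2\cdot\chi_2.$$
We show that $|U\cdot U|\le|R|^2+\kappa S$ for some $\kappa<1$.

*Case 1: $|s_1|\ge|s_2|$.* Then $|U\cdot U|\le|R\cdot R|\le|R|^2$.

*Case 2: $s_1=0$.* By (10), $|U\cdot U|=\frac32|\chi_1\cdot\chi_3|\le|R|^2+\frac9{16}S$.

*Case 3: $0<|s_1|<|s_2|$.* Put
$$a=s_1/s_2,\qquad\epsilon=|a|^2,\qquad\omega=\sqrt{1-a^2},\qquad c=-\frac a{1+\omega},$$
with the principal square root. Then $|\arg\omega|<\pi/4$, $0<|c|<1$, and $c^2=(1-\omega)/(1+\omega)$. We use conformality at the point $c$.

Define $L\phi=\omega c\,\phi'(c)+(1-\omega)\phi(c)$, so that $L(z^j)=c^j(1+(j-1)\omega)$. This functional annihilates $1-z^2$ and $z^2+az$, hence also $P$. Therefore $L\chi=\omega cP(c)G'(c)$ is null. Expanding $s_2L\chi/c$ shows that $R+E$ is null, where
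$$E=s_2\sum_{N\ge2}(-a)^N\frac{1+N\omega}{(1+\omega)^N}\,\chi_{N+1}.$$

Put $t=\operatorname{Re}\omega>0$. Since $|\omega|^2<2t^2$, for $N\ge2$ we have
$$|1+\omega|^{2N}\ge1+N(2t+|\omega|^2)+2N(N-1)t^2>|1+N\omega|^2.$$
Cauchy–Schwarz and $|s_2|^2=1/(1+\epsilon)$ now give
$$|E|^2\le\kappa\,\frac{\epsilon^2}{1-\epsilon^2}\,S\qquad\text{for some }\kappa<1.$$

Multiply $R$ and $E$ by a common unimodular number so that $R\cdot R\ge0$. Let $r_1=|\operatorname{Re}R|$ and $r_2=|\operatorname{Im}R|$. The real and imaginary parts of the null vector $R+E$ have equal length, so $0\le r_1-r_2\le\sqrt2\,|E|$. Thus
$$
\begin{aligned}
|R\cdot R|=r_1^2-r_2^2&\le\frac\epsilon2(r_1+r_2)^2+\frac1{2\epsilon}(r_1-r_2)^2\\
&=\epsilon|R|^2+\frac{1-\epsilon^2}{2\epsilon}(r_1-r_2)^2\le\epsilon\,(|R|^2+\kappa S).
\end{aligned}
$$
Since $|R\cdot R|=\epsilon|U\cdot U|$, Case 3 follows.

Equality in the lemma therefore forces $S=0$. Then
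$$P^2G'=(1-P_2z^2)\chi_1+(2z+P_1z^2)\chi_2.$$
This vector is null for all $z$, so $\chi_2\cdot\chi_2=0$. Hence $U\cdot U=0$, $R=0$, and $\chi_j=s_jU$ for $j=1,2$. ∎

## 4. A concavity theorem

For $s\in\mathbb C$ and $v\in\mathbb C^n$, put
$$\mathcal N(s,v)=\delta|s|^2-2\operatorname{Re}(\bar s\,p\cdot v)-\tfrac12|v|^2,\qquad\mathcal E(s,v)=\tfrac12|v\cdot v|-\mathcal N(s,v).$$
For real $s$,
$$s^2-|sp+\operatorname{Re}v|^2=\mathcal N(s,v)-\tfrac12\operatorname{Re}(v\cdot v).\tag{11}$$
Let $b\in\mathbb R^n$ be any unit vector. Then $\mathcal E(s,v)\ge0$ in each of the following cases:

* **(R)** $s$ is real and $\operatorname{Re}(b\cdot v)=(1-p\cdot b)s$.
* **(C)** $b\cdot v=k_0s$, where $\operatorname{Re}k_0=1-p\cdot b$.

Indeed, (R) says that $b\cdot(sp+\operatorname{Re}v)=s$, so (11) is nonpositive. Case (C) reduces to (R) on multiplying $(s,v)$ by a unimodular number.

By (11),
$$|P|^2(1-|F|^2)=\mathcal N(P,\chi)-\tfrac12|P|^2\operatorname{Re}(G\cdot G).\tag{12}$$
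The last term has mean zero on $\mathbb T$, because $G\cdot G\in z^4H^1$ and $\deg P\le2$. Put
$$J=\int_{\mathbb T}|P|^2(1-|F^*|^2)\ge0,\qquad T=\operatorname{Re}(p\cdot\chi_2-\delta P_2).$$
We have $1+|P_1|^2+|P_2|^2=\alpha^2-2\operatorname{Re}P_2$ and $\bar P_1\chi_1+\bar P_2\chi_2=\alpha U-\chi_2$. Parseval's identity applied to (12) therefore gives $J=2T+\mathcal N(\alpha,U)-\frac12(|R|^2+S)$. Equivalently,
$$2T=J+\mathcal E(\alpha,U)+\tfrac12\big(|R|^2+S-|U\cdot U|\big).\tag{13}$$
By Lemma 2, $T\ge0$ whenever $\mathcal E(\alpha,U)\ge0$.

**Proposition 3.** *Let $F$ be a minimal disk and $b$ a unit vector. Let $k$ be either the real function $1-b\cdot F$ or a holomorphic function with that real part. Put $u=(1-|F|^2)/|k|^2$ and define*
$$\Theta(\xi^2)=\xi\,u(x),\qquad\xi=\frac{1+x}{1-x},\quad-1<x<1.$$
*Then $\Theta$ is concave on $(0,\infty)$.*

*Proof.* With $y(t)=u(\tanh t)$, we have $\Theta''(e^{4t})=\frac1{16}e^{-6t}(y''-4y)$. Precomposing $F$ and $k$ with $(z+x_0)/(1+x_0z)$, for real $x_0$, preserves the hypotheses and translates $t$. So it suffices to prove $u_{xx}(0)\le4u(0)$.

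Put $k_0=k(0)$, and let $P$ be the second Taylor polynomial of $k_0(1-x^2)/k(x)$. Compare coefficients in $Pk=k_0(1-x^2)+O(x^3)$. For $j=1,2$ this gives:

* in the real case, $s_j$ is real and $\operatorname{Re}(b\cdot\chi_j)=k_0\alpha s_j$;
* in the holomorphic case, $b\cdot\chi_j=k_0\alpha s_j$.

Thus both $(\alpha,U)$ and $(P_1,\chi_1)$ satisfy (R) or (C), respectively. It follows that $T\ge0$. Since $\chi_1$ is null, also $\mathcal N(P_1,\chi_1)\le0$.

By (12),
$$|k_0|^2(1-x^2)^2u(x)=\mathcal N(P(x),\chi(x))+O(x^3).$$
The coefficients of $x^2$ give
$$|k_0|^2\big(\tfrac12u_{xx}(0)-2u(0)\big)=\mathcal N(P_1,\chi_1)-2T\le0.\tag{14}$$
This proves the proposition. ∎

## 5. Proofs of Theorem A, inequality (7), and Corollary D

Take $b$ from Lemma 1. Let $k$ be either the holomorphic function of that lemma or its real part. In both cases $\Theta(s)/s\to1/\beta$ as $s\to\infty$. Since $\Theta$ is positive and concave on $(0,\infty)$,
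$$\frac1\beta\le\Theta'(s)\le\frac{\Theta(s)}s\qquad(s>0).\tag{15}$$
At $s=1$,
$$\Theta(1)=u(0)=\frac\delta{|k(0)|^2},\qquad\Theta'(1)=\frac{u(0)}2\Big(1+\frac{u_x(0)}{2u(0)}\Big).$$
The quotient $u_x(0)/(2u(0))$ equals $\sigma$ in the real case and $\operatorname{Re}\gamma$ in the holomorphic case. So (15) shows that both numbers lie in $(-1,1]$, and it proves (7) and the first inequality in (6).

The second inequality in (6) follows from $\sigma\le1$ and
$$|m|^2=1-\frac{\delta\,(|p|^2-(p\cdot b)^2)}{(1-p\cdot b)^2}\le1.$$

**Equality.** Use the real $k$. If $\Theta'(1)=1/\beta$, then $\Theta'$ is constant on $[1,\infty)$. Thus (14) is an equality and $T=0$. By (13), $J=0$ and equality holds in Lemma 2.

Hence $|F^*|=1$ almost everywhere, and $G=U\phi$ with $U$ null and $\phi$ a real rational function of degree at most $2$. Since $F$ is nonconstant, $U$ is a positive multiple of $\nu-i\nu'$ for some orthonormal $\nu,\nu'$. So $F$ lies in an affine plane. Let $o$ be the point of this plane nearest the origin, and put $\rho=\sqrt{1-|o|^2}$. Then
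$$F=o+\rho(\nu\operatorname{Re}f+\nu'\operatorname{Im}f),$$
where $f-f(0)$ is a positive multiple of $\phi$.

The function $f$ is inner, so it is a Blaschke product of degree $1$ or $2$. The disk $\mathbb D-f(0)$ is a real multiple of $\phi(\mathbb D)$, so it is symmetric about $\mathbb R$. Thus $q=f(0)$ is real, and $f$ has real coefficients. Changing the signs of $\nu,\nu',f$ if necessary, we get $f(1)=1$.

Therefore $F$ has the form (5) with $B=z(z+s)/(1+sz)$ for some $s\in(-1,1]$. For any such map,
$$u(x)=u(0)\,\frac{1+2sx+x^2}{1-x^2}.$$
So $\sigma=s$, $\Theta$ is affine, and equality does hold.

Given $p$ and $b$, let $o$ be the midpoint of the chord through them and put $\nu=(b-p)/|b-p|$. Choose $q$ with $p=o+\rho q\nu$. For $n\ge3$ there is a unit vector $\nu'\perp o,\nu$. This realizes every triple $(p,b,\sigma)$ and completes the proof of Theorem A. ∎

**Proof of Corollary D.** The hypothesis gives $\beta\le1$ and $F(x)\to b$, so $\beta=1$ by Lemma 1. With the real $k$,
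$$u(x)\le\frac{1+b\cdot F(x)}{1-b\cdot F(x)}=\xi+o(1/\xi).$$
Thus $\limsup_{s\to\infty}(\Theta(s)-s)\le0$. By (15), $\Theta(s)-s$ is nondecreasing. It also exceeds $-s$, so it is nonnegative. Hence $\Theta(s)\equiv s$.

By the equality case, $F$ has the form (5), with $(1+f)/(1-f)=\rho^2\xi$ on $(-1,1)$. Then $1-b\cdot F(x)=2/(\xi+\rho^{-2})$, whereas $1-x=2/(\xi+1)$. The hypothesis forces $\rho=1$, and so $f(z)=z$. ∎

## 6. The rest of Theorem B

**Lemma 4.** *Let $u$ be as in Proposition 3, with $k$ holomorphic. For each $z_0\in\mathbb D$ there are a positive harmonic function $V$ on $\mathbb D$ and a number $c\ge0$ such that*
$$u=V-c|z-z_0|^2+O(|z-z_0|^3).$$

*Proof.* The statement is conformally invariant, so take $z_0=0$. For $|\theta|=1$ put
$$\ell=b/k_0-p/\delta,\qquad w_\theta=p/\delta+\theta\ell.$$
Completing the square gives
$$\mathcal N(s,v)=\delta\,|s-p\cdot v/\delta|^2-|p\cdot v|^2/\delta-\tfrac12|v|^2.\tag{16}$$
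Thus $\mathcal E(w_\theta\cdot v,v)$ does not depend on $\theta$. It is nonnegative by (C), applied with $\theta=1$.

Near $0$, put $h=1-p\cdot G/\delta$ and $g=(\ell\cdot G)/h=g_1z+g_2z^2+\cdots$. Then $1-w_\theta\cdot G=h(1-\theta g)$.

Let $P$ be the second Taylor polynomial of $(1-z^2)/(1-w_\theta\cdot G)$. Then $w_\theta\cdot\chi_j=\alpha s_j$ for $j=1,2$, so $w_\theta\cdot U=\alpha$. By (13), $T\ge0$. But $-T/\delta$ is the real part of the $z^2$ coefficient of
$$Ph=\frac{1-z^2}{1-\theta g}+O(z^3).$$
Hence $\operatorname{Re}(\theta g_2+\theta^2g_1^2)\le1$.

Apply this to $F(\zeta z)$ and $k(\zeta z)$ for all $|\zeta|=|\theta|=1$. We obtain $|g_2|+|g_1|^2\le1$. This is Schur's condition for the existence of a holomorphic $\tilde g:\mathbb D\to\mathbb D$ with $\tilde g=g+O(z^3)$.

By (11) and (16),
$$1-|F|^2=\delta|h|^2(1-|g|^2)+\mathcal N(w_1\cdot G,G)+O(|z|^4).$$
Since $k=k_0h(1-g)$ and $G_1$ is null,
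$$|k_0|^2u=\delta\operatorname{Re}\frac{1+\tilde g}{1-\tilde g}-\mathcal E(w_1\cdot G_1,G_1)\,|z|^2+O(|z|^3).$$
This is the required expansion. ∎

Now take $k$ from Lemma 1, and use the half-plane coordinate $X+iY=(1+z)/(1-z)$. At the point $(1,0)$ we have $u_X-iu_Y=\gamma u$. Lemma 4 and Harnack's inequality give $|\nabla u|\le u/X$. In particular, $|\gamma|\le1$.

For real $\tau$, define on the line $Y=0$
$$\Phi_\tau[u](X)=X^{-3}\big\{\tau^2(u-Xu_X)-2\tau X^2u_Y+X^2(u+Xu_X)\big\}.$$
A positive harmonic function on the half-plane has the Herglotz representation
$$V=AX+\int\frac{X\,d\eta(s)}{X^2+(Y-s)^2},\qquad A\ge0,\ \eta\ge0.$$
Differentiation gives
$$\Phi_\tau[V](X)=2A+2\int\frac{(\tau-s)^2}{(X^2+s^2)^2}\,d\eta(s),$$
which is nonincreasing in $X$.

The derivative $\Phi_\tau[u]'(X_0)$ depends linearly on the $2$-jet of $u$ at $(X_0,0)$. The term $-c((X-X_0)^2+Y^2)$ contributes $-2c(1-\tau^2/X_0^2)$ to it. By Lemma 4, $\Phi_\tau[u]$ is therefore nonincreasing on $[1,\infty)$ when $|\tau|\le1$. If $u$ is harmonic, this holds for every real $\tau$.

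The gradient bound gives $\Phi_\tau[u]=\Phi_0[u]+O(1/X)$ as $X\to\infty$. By (15), $\Phi_0[u](X)=2\Theta'(X^2)\ge2/\beta$. Hence $\Phi_\tau[u](1)\ge2/\beta$, that is,
$$\frac\delta{|k(0)|^2}\Big(\tau^2(1-\operatorname{Re}\gamma)+2\tau\operatorname{Im}\gamma+1+\operatorname{Re}\gamma\Big)\ge\frac2\beta.$$
Taking $\tau=-\operatorname{Im}\gamma/(1-\operatorname{Re}\gamma)$ gives $|\gamma|<1$ and (8). ∎

## 7. Proof of Theorem C

On the complex unit ball use the metric
$$\|v\|_w^2=\frac{|v|^2}{1-|w|^2}+\frac{|v\cdot\bar w|^2}{(1-|w|^2)^2}.$$
We use three standard facts (see [R, Chapters 2 and 8]). Ball automorphisms are isometries. A holomorphic disk $H$ satisfies $\|H'\|_H\le1/(1-|z|^2)$. The distance satisfies
$$\cosh^2\operatorname{dist}(w,w')=\frac{|1-w\cdot\overline{w'}|^2}{(1-|w|^2)(1-|w'|^2)}.$$

**Step 1: the lift.** By (11), $2\operatorname{Re}M=\delta+\frac12|G|^2+1-|F|^2>0$. Consequently,
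$$1-|H_0|^2=\delta\,(1-|F|^2)/|M|^2>0.$$
Apply $-\partial_z\partial_{\bar z}\log$ to both sides and use $|G'|^2=2|F_x|^2$. This gives
$$\|H_0'\|_{H_0}^2=\frac{|F_x|^2}{1-|F|^2}+\frac{|F\cdot G'|^2}{(1-|F|^2)^2}\ge\|F_x\|_F^2.\tag{17}$$

**Step 2: a comparison principle.** Say that a real Blaschke product $C$ *dominates* a holomorphic disk $g$ if, for $0\le r<1$,
$$|g(r)|\le C(r)\qquad\text{and}\qquad\|g'(r)\|_{g(r)}\le\frac{C'(r)}{1-C(r)^2}.$$
We claim that $zC$ then dominates $zg$. This is a vector version of Goluzin's classical estimate for the hyperbolic derivative.

Fix $r$. Put $s=|g(r)|$ and $K=C'(r)/(1-C(r)^2)\le1/(1-r^2)$. Split $g'(r)=v_1+v_2$ into components parallel and Hermitian-orthogonal to $g(r)$, with $v_2=0$ if $s=0$. For some $t\in[0,K]$,
$$|v_1|=(1-s^2)t,\qquad|v_2|^2\le(1-s^2)(K^2-t^2).$$
At $z=r$ we therefore have
$$(1-r^2s^2)^2\,\|(zg)'\|_{zg}^2\le\big(s+r(1-s^2)t\big)^2+r^2(1-r^2s^2)(1-s^2)(K^2-t^2).$$
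The $t$-derivative of the right side is $2rs(1-s^2)\big(1-rst(1-r^2)\big)$, which is nonnegative on $[0,K]$. Hence
$$\|(zg)'\|_{zg}\le\frac{s+rK(1-s^2)}{1-r^2s^2}.$$
The $s$-derivative of this quotient has numerator $1+r^2s^2-2rsK(1-r^2)\ge0$. We may therefore replace $s$ by $C(r)$, which gives $(C+rC')/(1-r^2C^2)$. Since also $|rg(r)|\le rC(r)$, the claim follows.

**Step 3: induction.** Suppose $a_1,\dots,a_N<1$, where $N\ge0$. Define
$$B_N=z,\qquad B_{j-1}=z\,\frac{B_j+a_j}{1+a_jB_j}.$$
By the Schwarz–Pick lemma, $B_N$ dominates $H_N$.

If $B_j$ dominates $H_j$, then $(B_j+a_j)/(1+a_jB_j)$ dominates $H_{j-1}/z$, by invariance of the metric and the triangle inequality. By Step 2, $B_{j-1}$ then dominates $H_{j-1}$. Thus $B_0$ dominates $H_0$.

Integrating the square root of (17) along $[0,r]$ gives $\operatorname{dist}(p,F(r))\le\operatorname{artanh}B_0(r)$. Equivalently,
$$1-|F(r)|^2\ge\frac{(1-p\cdot F(r))^2}\delta\,\big(1-B_0(r)^2\big).$$
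Divide by $1-r^2$ and let $r\to1$. By Lemma 1,
$$\beta\ge\frac{(1-p\cdot b)^2}\delta\,B_0'(1).$$
The recursion $B_{j-1}'(1)=1+\frac{1-a_j}{1+a_j}B_j'(1)$ gives (9) truncated at $j=N$. Let $N$ increase to obtain (9).

**Sharpness.** Take (5) with $B=B_0$. Then $M=\rho^2(1-qf)$, and $H_0$ is $B_0$ times a constant unit vector. Its parameters are therefore $a_1,\dots,a_N,1$. Finally,
$$\beta=\rho^2\,\frac{1-q}{1+q}\,B_0'(1)=\frac{(1-p\cdot b)^2}\delta\,B_0'(1).\qquad∎$$
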